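\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage{hyperref}
\usepackage[left=2.2cm,right=2.2cm]{geometry}

\newcommand{\range}{\operatorname{range}}
\newtheorem{theorem}{Theorem}
\newtheorem{condition}{Condition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A short proof that linear functionals of solutions to integral equations take every value near conditional independence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider parameters obtained by applying a linear functional to a solution $g$ of $E\{g(W,X)\mid Z,X\}=E(Y\mid Z,X)$. Smucler, Robins and Rotnitzky showed that such a parameter takes every real value in each total variation neighbourhood of certain laws under which $Z$ is uninformative. They deduced that uniformly valid confidence sets must sometimes be very wide. We give a short, self-contained proof of their theorem. We choose the solution first and then build a law that has this solution, by mixing in a small signed component in which $Z$ acts as a perfect instrument. No matrix is inverted and no closed form for the parameter is needed. The argument also weakens several of the original hypotheses.
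\end{abstract}

\section{Introduction}

Instrumental variable methods and proximal causal inference identify causal effects through an integral equation \citep{neweypowell,miao}. The equation links two variables, $W$ and $Z$, and it carries little information when they are nearly independent given the covariates $X$. This note concerns the behaviour of the target parameter in that regime.

Formally, let $O=(Y,Z,W,X)$ have law $P$, with $Y$ real valued and $Z$, $W$, $X$ Euclidean vectors. For a known map $m$, the target is
\begin{equation}
\varphi(P):=E_P\{m(O,g_P)\},\quad\text{where }g_P\text{ solves}\quad E_P\{g(W,X)\mid Z,X\}=E_P(Y\mid Z,X).
\label{eq:phi}
\end{equation}
Theorem 1 of \citet{srr} provides a law $P^*$, outside the model, that can be approached in total variation by laws in the model at which $\varphi$ equals any prescribed number. Their lower bounds on the diameter of confidence sets are deduced from this fact. The theorem belongs to a line of impossibility results that includes \citet{bahadur}, \citet{gleser}, \citet{dufour} and \citet{bertanha}. More recently, \citet{graham} have shown that closely related functionals can diverge along sequences that converge to a law inside the model, when the underlying inverse problems are ill-posed.

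The only earlier proof of the theorem that we know is that of \citet{srr}. It approximates $P^*$ by a law with a piecewise constant density, and perturbs the conditional laws of $W$ and of $Y$ separately. It then solves for $g_P$ with the Sherman--Morrison formula, expands $\varphi(P)$ into eight terms, and finds their limit as the two perturbations vanish at a fixed ratio.

We avoid this computation by reversing the order of the choices. Under conditional independence, the equation in \eqref{eq:phi} has a line of solutions $g_t$ along which $E\{m(O,g_t)\}$ runs through the real numbers. For a fixed $g_t$ the equation is a linear constraint on the law, so it is preserved under mixing with any signed measure that also satisfies it. We mix with one that makes the parameter identified. The parameter is then read off from $g_t$, which is already known.

Several ingredients come from earlier work. The piecewise constant approximation follows \citet{canay} and \citet{srr}. From the latter we also take the way conditional independence is restored after approximating, the use of the Riesz representer as a direction of perturbation, and the closing appeal to the intermediate value theorem. Our perturbation of the law of $W$ is a version of their diagonal one. Fixing a candidate solution and working with the moment restriction it implies is the viewpoint of \citet{anderson} and \citet{dufour}, and moving a mean by a small contamination goes back to \citet{bahadur}. What we add is the mixture \eqref{eq:mixture} and the short argument it allows.

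Section \ref{sec:model} sets out the model and Section \ref{sec:main} states the theorem. The proof, given in the Appendix, relies only on textbook measure theory.

\section{The model}\label{sec:model}

We work in the framework of \citet{srr} and number the conditions as they do. Let $\mathcal P(\mu)$ be the set of laws of $O$ that have a density $f_P$ with respect to a measure $\mu$ of the following kind.

\begin{condition}\label{cond:mu}
The measure $\mu=\mu_Y\times\mu_Z\times\mu_W\times\mu_X$ is a product of $\sigma$-finite Borel measures. The factor $\mu_Y$ is atomless, or is counting measure on a finite set with at least two points. In addition, either
\begin{enumerate}
\item $\mu_Z$ is atomless, or
\item $\mu_Z$ and $\mu_W$ are counting measures on finite sets $\mathcal Z$ and $\mathcal W$, with $\#\mathcal Z\geq\#\mathcal W$.
\end{enumerate}
\end{condition}

The original condition requires that both $\mu_Z$ and $\mu_W$ have an atomless factor in case 1, and that $\#\mathcal Z=\#\mathcal W$ in case 2. It implies ours, because a product with an atomless factor has no point masses, and a $\sigma$-finite Borel measure on a Euclidean space without point masses is atomless.

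Write $P_V$ for the law of a subvector $V$ of $O$. We consider laws $P$ for which
\begin{equation}
g\mapsto E_P\{m(O,g)\}\ \text{ is a continuous linear functional on }L^2\{P_{(W,X)}\},
\label{eq:cont}
\end{equation}
and we denote the Riesz representer of this functional by $\alpha_P$. Let
\[
T_Pg:=E_P\{g(W,X)\mid Z,X\},\qquad T_P'h:=E_P\{h(Z,X)\mid W,X\},\qquad r_P:=E_P(Y\mid Z,X).
\]
The operators $T_P$ and $T_P'$ act between $L^2\{P_{(W,X)}\}$ and $L^2\{P_{(Z,X)}\}$ and are adjoint to each other. The equation in \eqref{eq:phi} reads $T_Pg=r_P$. If $\alpha_P=T_P'h$, then every solution gives the same value $\varphi(P)=E_P(h\,r_P)$.

Prior knowledge is expressed through a Borel set $\mathcal S\subset\mathbb R$ of allowed parameter values and a set $\mathcal R\subset\mathcal P(\mu)$ of allowed laws, subject to the next condition.

\begin{condition}\label{cond:R}
Whenever $P\in\mathcal R$, $P_i\in\mathcal P(\mu)$ and $f_{P_i}\to f_P$ $\mu$-almost everywhere, infinitely many of the $P_i$ lie in $\mathcal R$.
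\end{condition}

The model is
\[
\mathcal M:=\bigl\{P\in\mathcal R:\ \eqref{eq:cont}\text{ holds},\ \alpha_P\in\range(T_P'),\ r_P\in\range(T_P),\ \varphi(P)\in\mathcal S\bigr\}.
\]
Three more conditions are stated in the Appendix. Conditions \ref{cond:step} and \ref{cond:conv} are the regularity assumptions that \citet{srr} place on $P\mapsto\alpha_P$. Condition \ref{cond:star} describes the limit law $P^*$. In essence, it says that $Z$ is independent of $(Y,W)$ given $X$ and that $\alpha_{P^*}$ is not a function of $X$ alone.

\begin{example}[Binary instrument and treatment]\label{ex:iv}
Let $Z$ and $W$ be binary and let $m(O,g)=g(1,X)-g(0,X)$, so that $\alpha_P=(2W-1)/f_{P,W\mid X}(W\mid X)$. Then $\varphi(P)$ is the estimand of \citet{wang}, and without covariates it is the Wald ratio. Condition \ref{cond:star} holds at every law in $\mathcal R$ under which $Y,Z,W,X$ are mutually independent and $W$ is not constant.
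\end{example}

\section{Main results}\label{sec:main}

The theorem says that every allowed value of the parameter occurs arbitrarily close to $P^*$. Distance is measured by $\|P_1-P_2\|_{TV}:=\sup_B|P_1(B)-P_2(B)|$, the supremum being over Borel sets.

\begin{theorem}\label{theo:main}
Suppose that Conditions \ref{cond:mu}--\ref{cond:conv} hold, and let $P^*$ be any law satisfying Condition \ref{cond:star}. Then $P^*\notin\mathcal M$, and for each $\zeta\in\mathcal S$ there are laws $P_1,P_2,\ldots$ in $\mathcal M$ such that
\begin{enumerate}
\item $\|P_i-P^*\|_{TV}\to0$;
\item $\varphi(P_i)=\zeta$ for every $i$.
\end{enumerate}
These laws can be chosen to satisfy the stronger requirement $\alpha_{P_i}\in\range(T_{P_i}'T_{P_i})$.
\end{theorem}

The case $\mathcal S=\mathbb R$ gives Theorem 1 of \citet{srr}, for every $P^*$ that their proof covers. The last assertion is an extension that they mention at the end of their Section 4.

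One point about their statement should be made explicit. It says that a suitable $P^*$ exists, without listing Condition \ref{cond:star} among the hypotheses. Their Appendix specifies that $P^*$ satisfies their version of this condition, and their proof starts by taking such a law. Some assumption of this kind is indispensable: the map $m\equiv0$ satisfies Conditions \ref{cond:step} and \ref{cond:conv} and gives $\varphi\equiv0$. We have therefore written it into the theorem.

The idea of the proof can be seen in Example \ref{ex:iv} with $Y$ binary, no covariates, and $P^*$ uniform on $\{0,1\}^3$. Put
\[
f(y,z,w)=\frac{1-\varepsilon}{8}+\frac{\varepsilon}{4}\,I(w=z)\bigl\{1+\zeta(2y-1)(2w-1)\bigr\}.
\]
In the second component, $W$ equals $Z$ and $Y$ has mean $g(W)=1/2+\zeta(W-1/2)$. This component takes negative values when $|\zeta|>1$, but $f$ is still a probability mass function for small $\varepsilon>0$. The function $g$ solves the equation under each component, and hence under $f$. The Wald ratio of $f$ is $\varepsilon\zeta/\varepsilon=\zeta$.

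\section{Discussion}

Since the solution is chosen in advance, the only fact needed about $T_P$ is that it is injective on a finite dimensional space. This is why the instrument may have more levels than $W$. The construction also leaves the dependence between $Y$ and $W$ under $P^*$ unrestricted. \citet{srr} build in their conditional independence, and they expected that avoiding it would make the proof considerably harder.

Theorem \ref{theo:main} is a negative result. It does not address the question, raised by the same authors, of how to construct useful confidence sets that are uniformly valid over $\mathcal M$.

\section{Appendix}

\subsection{Regularity conditions}

\begin{definition}
A \emph{grid} assigns to each $V\in\{Y,Z,W,X\}$ a finite nonempty family of disjoint Borel sets of finite positive $\mu_V$ measure, called the $V$-\emph{cells}. If $V$ has finite range, its cells are all the singletons of that range. A \emph{box} is a product of four cells, one for each variable. A \emph{step function} is constant on each box and zero outside the boxes, and step functions of a subvector of $O$ are defined in the same way. A \emph{step law} is a law whose density is a step function that is positive on every box.
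\end{definition}

The densities of step laws are the rectangular non-negative simple functions of \citet{srr}, and the next two conditions are theirs.

\begin{condition}\label{cond:step}
If $P$ is a step law on some grid, then \eqref{eq:cont} holds and $\alpha_P$ is $P$-almost surely equal to a step function of $(W,X)$ on that grid.
\end{condition}

\begin{condition}\label{cond:conv}
If $P,P_1,P_2,\ldots$ satisfy \eqref{eq:cont} and $f_{P_i}\to f_P$ $\mu$-almost everywhere, then along some subsequence $\alpha_{P_i}(W,X)\to\alpha_P(W,X)$ $P$-almost surely.
\end{condition}

\begin{condition}\label{cond:star}
The law $P^*$ lies in $\mathcal R$ and satisfies \eqref{eq:cont}. Under $P^*$, the pair $(Y,W)$ is independent of $Z$ given $X$, and $\alpha_{P^*}(W,X)$ is not almost surely equal to a function of $X$.
\end{condition}

The last requirement is the same as asking that $\operatorname{var}_{P^*}(\alpha_{P^*}\mid X)$ be positive with positive probability. The original Condition 5 asks in addition that $Y$ be independent of $W$ given $X$, and that the density of $X$ be positive almost everywhere. We use neither.

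We call a grid \emph{admissible} if
\begin{enumerate}
\item[(a)] its $Y$-cells are bounded, and the $\mu_Y$-average of $y$ differs between two of them;
\item[(b)] it has at least as many $Z$-cells as $W$-cells.
\end{enumerate}
Subscripts on a density indicate marginal and conditional densities, and the latter are set to zero where the conditioning density vanishes. We write $\|\cdot\|_1$ for the $L^1$ norm over the variables on which a function depends.

\subsection{Proof of Theorem \ref{theo:main}}

Under $P^*$ we have $T_{P^*}'h=E_{P^*}\{h(Z,X)\mid X\}$ for every $h$. As $\alpha_{P^*}$ is not a function of $X$, it is not in the range of $T'_{P^*}$. Hence $P^*\notin\mathcal M$.

Write $f^*=f_{P^*}$, and fix $\zeta\in\mathcal S$ and $\delta>0$. We will construct a step law $P$ such that
\begin{equation}
\|f_P-f^*\|_1<2\delta,\qquad r_P\in\range(T_P),\qquad\alpha_P\in\range(T_P'T_P),\qquad\varphi(P)=\zeta.
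\label{eq:goal}
\end{equation}
This is enough. Letting $\delta\to0$ gives densities that converge to $f^*$ in $L^1(\mu)$, so the laws converge in total variation. A subsequence of the densities converges almost everywhere. By Condition \ref{cond:R}, a further subsequence of the laws lies in $\mathcal R$, and therefore in $\mathcal M$.

\subsubsection*{Replacing $P^*$ by a step law}

Lemma \ref{lemma:grid} below gives densities $f_i$ of step laws on admissible grids, with $\|f_i-f^*\|_1\to0$. Let $Q_i$ have density $f_{i,(Y,W,X)}\,f_{i,Z\mid X}$. This is a step law on the same grid as $f_i$, and it makes $(Y,W)$ independent of $Z$ given $X$. Since $f^*=f^*_{(Y,W,X)}f^*_{Z\mid X}$,
\begin{align*}
\|f_{Q_i}-f^*\|_1
&\leq\|f_{i,(Y,W,X)}-f^*_{(Y,W,X)}\|_1+\|f^*_X\,f_{i,Z\mid X}-f^*_{(Z,X)}\|_1\\
&\leq\|f_i-f^*\|_1+\|f^*_X-f_{i,X}\|_1+\|f_{i,(Z,X)}-f^*_{(Z,X)}\|_1
\ \leq\ 3\|f_i-f^*\|_1 .
\end{align*}

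Suppose that, for all large $i$, $\alpha_{Q_i}(W,X)=\beta_i(X)$ $Q_i$-almost surely for some function $\beta_i$. By Conditions \ref{cond:step} and \ref{cond:conv}, we can pass to a subsequence along which $f_{Q_i}\to f^*$ $\mu$-almost everywhere and $\alpha_{Q_i}\to\alpha_{P^*}$ $P^*$-almost surely. The identity $\alpha_{Q_i}=\beta_i$ holds $\mu$-almost everywhere on $\{f_{Q_i}>0\}$, and $P^*$-almost every point is in this set for all large $i$. So $\alpha_{P^*}(W,X)=\lim_i\beta_i(X)$ $P^*$-almost surely, contrary to Condition \ref{cond:star}.

We may thus fix $Q=Q_i$ such that $\|f_Q-f^*\|_1<\delta$ and $\alpha_Q$ is not $Q$-almost surely a function of $X$. From now on we use only the grid of $Q$. Let $\mathcal G$ be the finite dimensional space of step functions of $(W,X)$ on this grid.

\subsubsection*{Choosing the solutions}

Define
\[
v:=\alpha_Q-E_Q(\alpha_Q\mid X),\qquad g_t:=E_Q(Y\mid X)+t\,v\quad(t\in\mathbb R).
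\]
By Condition \ref{cond:step} we may regard these as elements of $\mathcal G$. They satisfy
\begin{equation}
E_Q(g_t\mid X)=E_Q(Y\mid X),\qquad E_Q\{m(O,g_t)\}=E_Q\{m(O,g_0)\}+t\,E_Q(v^2),
\label{eq:line}
\end{equation}
the second identity because $E_Q(\alpha_Qv)=E_Q(v^2)$. Since $E_Q(v^2)>0$, there are $t_-<t_+$ with $E_Q\{m(O,g_{t_\pm})\}=\zeta\pm1$.

\subsubsection*{Mixing in a perfect instrument}

By (b), there is a map $\sigma$ from the $Z$-cells onto the $W$-cells. For $z$ in a $Z$-cell $C$, let $u(\cdot\mid z)$ be the uniform density on $\sigma(C)$ with respect to $\mu_W$, and let it be zero for other $z$. By (a), there are two $Y$-cells whose uniform densities $k_0$ and $k_1$ have means $y_0\neq y_1$. For every $c\in\mathbb R$, the possibly signed function
\[
k(y\mid c):=\frac{(y_1-c)\,k_0(y)+(c-y_0)\,k_1(y)}{y_1-y_0}
\]
satisfies $\int k(y\mid c)\,d\mu_Y=1$ and $\int y\,k(y\mid c)\,d\mu_Y=c$. Define
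\begin{equation}
f_{\varepsilon,t}(y,z,w,x):=\Bigl[(1-\varepsilon)\,f_{Q,(Y,W)\mid X}(y,w\mid x)+\varepsilon\,k\{y\mid g_t(w,x)\}\,u(w\mid z)\Bigr]f_{Q,(Z,X)}(z,x).
\label{eq:mixture}
\end{equation}
This is a step function with integral one. Its value on each box is a polynomial in $(\varepsilon,t)$, and $f_{0,t}=f_Q$ is positive on each of the finitely many boxes. Hence there is $\varepsilon_0>0$ such that, for all $(\varepsilon,t)\in[0,\varepsilon_0]\times[t_-,t_+]$, the function $f_{\varepsilon,t}$ is the density of a step law $P_{\varepsilon,t}$ and $\|f_{\varepsilon,t}-f_Q\|_1<\delta$.

\subsubsection*{Checking the range conditions}

Take $P=P_{\varepsilon,t}$ with $0<\varepsilon\leq\varepsilon_0$ and $t_-\leq t\leq t_+$. The bracket in \eqref{eq:mixture} is the conditional density of $(Y,W)$ given $(Z,X)$ under $P$. So, for $g\in\mathcal G$, $z$ in a $Z$-cell $C$, and $x$ in an $X$-cell,
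\begin{align}
(T_Pg)(z,x)&=(1-\varepsilon)\,E_Q(g\mid X=x)+\varepsilon\,g\{\sigma(C),x\},\label{eq:T}\\
r_P(z,x)&=(1-\varepsilon)\,E_Q(Y\mid X=x)+\varepsilon\,g_t\{\sigma(C),x\},\nonumber
\end{align}
where $g\{\sigma(C),x\}$ is the value of $g(\cdot,x)$ on the cell $\sigma(C)$. Together with \eqref{eq:line}, these formulas give $T_Pg_t=r_P$.

Next, $T_P$ is injective on $\mathcal G$. Indeed, if $T_Pg=0$, then \eqref{eq:T} shows that $g\{\sigma(C),x\}$ does not depend on $C$. Since $\sigma$ is onto, $g(W,X)$ is almost surely a function of $X$, and so $g=T_Pg=0$.

Because $f_P$ is a step function, $T_P'T_P$ maps $\mathcal G$ into itself. It is injective there, since $E_P(g\,T_P'T_Pg)=E_P\{(T_Pg)^2\}$, and it is therefore onto $\mathcal G$. Condition \ref{cond:step} gives \eqref{eq:cont} and $\alpha_P\in\mathcal G$, so $\alpha_P\in\range(T_P'T_P)$. In particular, $\varphi(P)$ is well defined and equals $E_P\{m(O,g_t)\}$.

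\subsubsection*{Attaining the value $\zeta$}

For $(\varepsilon,t)\in[0,\varepsilon_0]\times[t_-,t_+]$, the linearity in \eqref{eq:cont} gives
\[
F(\varepsilon,t):=E_{P_{\varepsilon,t}}\{m(O,g_t)\}=\int m(\cdot,g_0)\,f_{\varepsilon,t}\,d\mu+t\int m(\cdot,v)\,f_{\varepsilon,t}\,d\mu .
\]
The two fixed functions $m(\cdot,g_0)$ and $m(\cdot,v)$ are $Q$-integrable, and hence $\mu$-integrable over each box. It follows that $F$ is a polynomial in $(\varepsilon,t)$. As $F(0,t_\pm)=\zeta\pm1$, some $\varepsilon\in(0,\varepsilon_0]$ satisfies $F(\varepsilon,t_-)<\zeta<F(\varepsilon,t_+)$. The intermediate value theorem gives $t\in(t_-,t_+)$ with $F(\varepsilon,t)=\zeta$. The law $P=P_{\varepsilon,t}$ satisfies \eqref{eq:goal}, which completes the proof. \qed

\subsection{Auxiliary results}

The one lemma we need is a routine approximation. It is a variant of Lemma A.2 of \citet{canay} and Lemma 1 of \citet{srr}, and we prove it in full.

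\begin{lemma}\label{lemma:grid}
Under Condition \ref{cond:mu}, for every probability density $f^*$ and every $\delta\in(0,1)$, there is a step law on an admissible grid whose density $f$ satisfies $\|f-f^*\|_1<2\delta$.
\end{lemma}

\begin{proof}
Since $\mu$ is a product of $\sigma$-finite measures, the indicators of products of bounded Borel sets of finite measure span a dense subspace of $L^1(\mu)$. Choose $s$ in this span with $\|s-f^*\|_1<\delta$. In each coordinate, the finitely many sets that appear in $s$ divide their union into finitely many pieces. Take the pieces of positive measure as cells; there is at least one, because $\|s\|_1>0$. For a variable with finite range, take all the singletons of its range instead. Then $s$ agrees almost everywhere with a step function, and it continues to do so if cells are split.

The $Y$-cells are bounded. If $Y$ has finite range, (a) already holds. Otherwise $\mu_Y$ is atomless, and cutting one $Y$-cell at a median gives two cells of positive measure with different averages. In case 2 of Condition \ref{cond:mu}, (b) already holds. In case 1, any $Z$-cell can be split into two of positive measure, and we repeat this until (b) holds.

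Let $B$ be the union of the boxes, which has finite measure, and put $s'=\max(s,0)+\eta I_B$. Because $f^*\geq0$, we have $\|s'-f^*\|_1<\delta$ for small $\eta>0$. Then $f=s'/\int s'\,d\mu$ is the density of a step law, and $\|f-s'\|_1=|1-\int s'\,d\mu|<\delta$. Hence $\|f-f^*\|_1<2\delta$.
\end{proof}

\end{document}
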